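\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Image Milnor numbers and Whitney equisingularity]{Image Milnor numbers and Whitney equisingularity: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

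\begin{abstract}
Gim\'enez Conejero and Nu\~no-Ballesteros characterised the Whitney equisingularity of a family of corank one germs $f_t\colon(\CC^n,S)\to(\CC^{n+1},0)$ by two sequences of image Milnor numbers. We give a short proof of their theorem, whose statement has to be corrected. The two sequences are constant if, and only if, the family is excellent and the Whitney conditions hold for all the strata, except possibly the strata of non-immersive points in the source. The exception cannot be removed: we construct a family from $\CC^3$ to $\CC^4$ that has constant sequences and is not Whitney equisingular. A small change in the second sequence gives a full characterisation, with the same number of invariants.
\end{abstract}

\maketitle

\section{Introduction}

A family of isolated hypersurface singularities is Whitney equisingular exactly when its $\mu^*$-sequence is constant (see \cite{Te73,BS76}). For a family of $\eqA$-finite map germs, both source and target have to be stratified. Gaffney's theorem in \cite{Ga} then asks that the family be excellent and that every polar multiplicity of every stratum be constant. One would like a shorter list of conditions, modelled on the $\mu^*$-sequence.

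Consider a family $f_t\colon(\CC^n,S)\to(\CC^{n+1},0)$ of corank one. Houston showed that a few invariants of the image control all of its strata, because their complex links are not contractible (see \cite{Ho11,Ho08}). Gim\'enez Conejero and Nu\~no-Ballesteros included the source by means of the projection $\pi\colon D^2(f_t)\to\CC^n$ of the double point space. Their main theorem, \cite[Theorem 6.7]{GN}, states that
\begin{equation}\label{star}\tag{$\star$}
\begin{gathered}
f_t\text{ is Whitney equisingular}\\
\iff\quad \mu_I^*(f_t)\text{ and }\tilde\mu_I^*\big(D^2(f_t),\pi\big)\text{ are constant.}
\end{gathered}
\end{equation}
Here $\mu_I^*$ lists the image Milnor numbers of a germ and of its generic slices, down to the slice that is a curve, and $\tilde\mu_I^*$ omits the first of them.

In this paper we give a short proof of this theorem in a corrected form. The implication $\Rightarrow$ holds as stated. \emph{The implication $\Leftarrow$ is false as stated}, and Theorem \ref{counter} is a counterexample with $n=3$. The proof in \cite{GN} identifies the polar multiplicities in the source of $f_t$ with those in the target of $\pi$. But $\pi$ is an embedding at a cross-cap, so it does not see the \emph{ramified} strata of the source, those where $f_t$ is not an immersion.

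Our main result, Theorem \ref{main}, shows that this is the only obstruction. For all $n\geq2$ and all $S$, the right-hand side of \eqref{star} is equivalent to excellence together with the Whitney conditions for all the other strata. It also shows how to reach the ramified strata. The second sequence in \eqref{star} consists of Euler characteristics of slices of the set where a stable perturbation is injective and immersive. If the word ``immersive'' is dropped, \eqref{star} becomes true.

The proof treats source and target together. In Section \ref{sec:types} we compute the complex links of the stable types. In Section \ref{sec:LG} we deduce that two consecutive invariants add up to a number of critical points. In Section \ref{sec:whitney} we show that these critical points stay at the origin exactly when the Whitney conditions hold. Section \ref{sec:main} puts this together, and Section \ref{sec:example} contains the counterexample. We rely on Mather's theory of stable germs, basic stratification and Morse theory, and classical facts on curves. We do not use any result of \cite{GN}, the image computing spectral sequence, Marar's formula, the weak Mond conjecture and the excellence theorem of \cite{GN0}, or the polar multiplicity theorems of Teissier and Gaffney.

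Several ideas are borrowed. The use of non-vanishing normal indices is Houston's, and so is the target case of Lemma \ref{index} (see \cite[Section 4]{Ho11}), which we prove here by a direct calculation. Formulas like that of Proposition \ref{LG} go back to \cite{LT81} (see also \cite{Ma,ST}); for images, see \cite{NP,LNS}. Proposition \ref{criterion} is a variant of the criteria of \cite{Te82,Ga}. Its proof adapts Teissier's specialisation argument and the contact geometry of \cite{LT88}. The counterexample uses a deformation of weight zero, as in \cite{BS75}.

\section{Stable types and their complex links}\label{sec:types}

Throughout, $n\geq2$ and $F(x,t)=(f_t(x),t)$ is a family of $\eqA$-finite germs $f_t\colon(\CC^n,S)\to(\CC^{n+1},0)$ of corank at most one, with $t$ in a small disc $T$. We discard the trivial case where $f_0$ is an embedding. We take a finite representative such that $f_0^{-1}(0)=S$ and, by the Mather--Gaffney criterion, $f_0$ is stable off the origin. Balls are closed, and $\chi$ is the Euler characteristic with compact supports, which is additive and can be computed fibre by fibre.

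The \emph{type} of a corank one multi-germ is the list $r=(r_1,\dots,r_m)$ of the multiplicities of its branches. Let $V_r$ be the space of tuples $(P_j,R_j)_{j=1}^m$ of polynomials in $z$, where $P_j$ is monic of degree $r_j$ with roots adding up to zero, and $\deg R_j<r_j$. It is a vector space of dimension $\sum(2r_j-1)$, with origin $(z^{r_j},0)_j$. We recall two standard facts (see \cite{MN}).

\begin{enumerate}[(M1)]
\item A stable multi-germ of type $r$ is $\eqA$-equivalent to a trivial unfolding of the one whose $j$th branch is the projection
\[
\{(v,z)\in V_r\times\CC: P_j(z)=R_j(z)=0\}\longrightarrow V_r.
\]
The type at $v\in V_r$ is the list of multiplicities of the roots of all the $\gcd(P_j,R_j)$. The partition by types and its preimage are Whitney stratifications, and the map is a local isomorphism between strata.
\item Let $(f_u(x),u)$, $u\in U$, be a stable map of corank one. Then $f_u$ is stable at $y$ if, and only if, the projection to $U$ of the stratum through $(y,u)$ is a submersion at this point. In that case the unfolding is analytically trivial near $(y,u)$.
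\end{enumerate}

A point $x$ of the source has type $(r_1;r_2,\dots,r_m)$ if its image has type $r$ and $r_1$ is the multiplicity at $x$. The corresponding stratum is \emph{ramified} if $r_1\geq2$. A stable point is \emph{$0$-stable} if its stratum has dimension zero.

\begin{definition}[cf. {\cite[Section 6]{GN}}]
The family is \emph{excellent} if it has a representative in which, for all $t$, $f_t^{-1}(0)=S$ and $f_t$ has neither unstable nor $0$-stable points off the origin. In that case we stratify $F$ by types off the axes $S\times T$ and $\{0\}\times T$, and call a stratum \emph{regular} if it satisfies Whitney's conditions along the axes, for $T$ small enough. An excellent family is \emph{Whitney equisingular} if all the strata are regular, and \emph{Whitney equisingular in the target} if those of the target are.
\end{definition}

Thom's condition, which is part of the definition in \cite{GN}, is automatic because $F$ is an immersion on each stratum. Open strata are always regular.

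For a stable map $f$ we consider three unions of strata:
\begin{align*}
W&=\text{the complement of the image of }f,\\
I&=\{x: f^{-1}(f(x))=\{x\}\},\\
J&=\{x\in I: f\text{ is an immersion at }x\}.
\end{align*}
Thus $J$ is the complement of the double point hypersurface $D(f)=\pi(D^2(f))$.

In the normal form, $W$ is the set $W_r\subset V_r$ where all the pairs are coprime. To describe the source, let $\tilde V_k$ be the space of all pairs $(P,R)$ with $P$ monic of degree $k$ and $\deg R<k$, and let $\tilde W_k$ be the set of coprime pairs. Translate the marked root of $P_1$ and $R_1$ to $0$ and divide both by $z$. This identifies the source of the first branch with $\tilde V_{r_1-1}\times V_{r'}$, where $r'=(r_2,\dots,r_m)$, and gives
\begin{equation}\label{IJ}
J=\tilde W_{r_1-1}\times W_{r'},\qquad I=\bigsqcup_{k=0}^{r_1-1}\big(z^{r_1-1-k}\,\tilde W_k\big)\times W_{r'}.
\end{equation}
In these coordinates $D^2(f)$ is the space of common roots of the pairs. Hence $\pi$ is stable, of type $(r_1-1,r_2,\dots,r_m)$ with a zero entry omitted.

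Let $A$ be a constructible set germ at the origin of a vector space. Put
\[
\eta(A)=\chi(A\cap\{0\})-\chi\big(A\cap B\cap\{\ell=\delta\}\big),
\]
where $\ell$ is a generic linear form, $B$ is a small ball and $\delta\neq0$ is much smaller. If $A$ is a union of Whitney strata, one may use any $\ell$ that is not a limit of conormals to strata other than $\{0\}$. The number $\eta$ is additive, does not depend on the ambient vector space, and vanishes on products $\CC\times A'$. The \emph{normal index} $\eta(Q,A)$ along a stratum $Q$ is the value of $\eta$ on a normal slice. For all this, see \cite[Part II]{GM} and \cite[Section 2]{ST}.

\begin{lemma}\label{index}
Let $Q$ be a stratum of codimension $c$. In the target, $\eta(Q,W)=(-1)^c$. In the source, $\eta(Q,I)=(-1)^c$, while $\eta(Q,J)$ is $(-1)^c$ if $Q$ is unramified and $0$ otherwise.
\end{lemma}

\begin{proof}
We have $c\equiv m$ in the target and $c\equiv m-1$ in the source, modulo $2$. For $k\geq1$, translation of $z$ makes $\tilde W_k$ a product with $\CC$, whereas $\tilde W_0$ is a point. By \eqref{IJ}, it is therefore enough to prove that $\eta(W_r)=(-1)^m$. This is clear for $m=0$, so let $m\geq1$ and $k=\sum r_j$.

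Let $Z\cong\CC^{k-m}$ be the space of ordered roots of $P=(P_j)$, with its action of the product $G$ of the symmetric groups on $r_j$ letters. A \emph{flat} is a subspace of $Z$ defined by equalities between roots of the same $P_j$. We see $R=(R_j)$ as an element of the algebra $\cR=\prod\CC[z]/(P_j)$. Take $\ell=\alpha+\beta$, where $\alpha(P)$ is the sum of the squares of all the roots and $\beta(R)$ is the sum of the coefficients of $z^{r_j-1}$ in $R_j$. Both are linear on $V_r$. Also, $\beta$ vanishes on no non-zero ideal of $\cR$, since a non-zero ideal of $\CC[z]/(P_j)$ contains a polynomial of degree $r_j-1$.

We check that $\ell$ may be used. Suppose that $\ell'$ is close to $\ell$ and conormal to the stratum through a small point $(P,R)$. Multiplication of $R$ by a unit preserves the type, so $\ell'$ vanishes on the ideal $R\cR$. The pairing $\ell'(R'R'')$ on $\cR$ is non-degenerate, by continuity, so $R=0$. Now the type depends only on which roots coincide, so the vector of roots is a critical point of $\ell'$ on some flat. There $\ell'$ is critical at $0$ and close to the non-degenerate quadratic form $\alpha$, so it has no other small critical point. Hence $(P,R)$ is the origin.

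The action $(P_j,R_j)\mapsto\big(s^{r_j}P_j(z/s),s^{r_j+1}R_j(z/s)\big)$ has positive weights, preserves the strata and makes $\ell$ homogeneous. So $\eta(W_r)=-\chi(W_r\cap\{\ell=1\})$. The fibre of this set over $P$ is $\{R\in\cR^\times:\beta(R)=1-\alpha(P)\}$. If some $P_j$ has a multiple root, $\beta$ is non-zero on the nilradical, so the fibre is an affine bundle over a torus and has $\chi=0$. Otherwise the fibre is isomorphic to $\{v\in(\CC^*)^k:\sum v_i=1-\alpha(P)\}$, which has $\chi=(-1)^{k-1}$ if $\alpha(P)\neq1$ and $\chi=0$ if $\alpha(P)=1$. Thus
\[
\eta(W_r)=(-1)^{k}\,\chi\big(Z^\circ\setminus\{\alpha=1\}\big)/|G|,
\]
where $Z^\circ$ is the complement of the proper flats. On a flat $L$ of dimension $d$ we have $\chi(L\setminus\{\alpha=1\})=1-\chi(S^{d-1})=\chi(\mathbb R^d)$. By inclusion--exclusion, $Z^\circ\setminus\{\alpha=1\}$ has the same $\chi$ as the real part of $Z^\circ$, which consists of $|G|$ open chambers of dimension $k-m$. So $\eta(W_r)=(-1)^k(-1)^{k-m}=(-1)^m$.
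\end{proof}

\section{A L\^e-Greuel type formula}\label{sec:LG}

Fix a stable unfolding $(f_u(x),u)$ of $F$ over a space $U\supset T$, whose parameters include the translations of source and target. From now on $(\CC^N,0)$, with coordinates $y$, is either the target or the source at one point of $S$. The letter $Q$ denotes a stratum of positive codimension in $\CC^N\times U$, the letter $A$ denotes one of $W,I,J$, and $Q_u$, $A_u$ are their fibres.

Take generic linear coordinates $\ell_1,\dots,\ell_N$ and let $H_i=\{\ell_1=\dots=\ell_i=0\}$, with annihilator $H_i^\perp$. Kleiman's transversality theorem \cite{Kl} for the linear and affine groups, with the theorems of Sard and Fubini, gives the following.

\begin{enumerate}[(G1)]
\item Off the origin, every $H_i$ is transverse to the strata of $f_0$.
\item For almost all $u$, which we call \emph{generic}, $f_u$ is stable and every $H_i$ is transverse to its strata. Moreover, $H_i\times\PP(H_{i+1}^\perp)$ meets the closure of the projectivised conormal bundle of $Q_u$ only over $Q_u$, and transversally. In particular, $\ell_{i+1}$ is a stratified Morse function on $H_i$.
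\end{enumerate}

For a fixed flag, the numbers and properties below are analytically constructible in $t$, so they do not change on a punctured disc. It is thus enough to compare $t=0$ with the terms of an arbitrary sequence $t_k\to0$. We take the flag generic for all the $f_{t_k}$ too, and do not mention this again.

For $0\leq i<N$, let $K_i$ be the set of points $(y,u)$, with $y\in H_i$, at which the restriction of $(u,\ell_1,\dots,\ell_{i+1})$ to the stratum is not a submersion. It is a closed analytic set, by Whitney's condition (a). Over a generic $u$, it consists of the stratified critical points of $\ell_{i+1}$ on $H_i$. Over $u=0$, a small critical point lies in $H_{i+1}$ by the curve selection lemma, and so it is the origin by (G1). Hence \emph{$K_i$ is finite over $U$}.

\begin{definition}
For $t\in T$, take a small ball $B$ centred at $0$, depending on $t$, and then a generic $u$ close enough to $t$. We put
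\[
m_i(Q,t)=\#\{y\in Q_u\cap B:(y,u)\in K_i\},\quad b_i(A,t)=(-1)^{N-i}\chi(A_u\cap H_i\cap B).
\]
\end{definition}

Since $K_i$ is finite over $U$, for small $t$ we have
\begin{equation}\label{usc}
m_i(Q,t)\leq m_i(Q,0).
\end{equation}
The inequality is strict exactly when, as a generic $u$ tends to $t$, some point of $K_i\cap Q$ over $u$ tends to a point $(y,t)$ with $y\neq0$.

By (G2), the slices of $f_u$ and of $\pi\colon D^2(f_u)\to\CC^n$ over $H_i$ are stable perturbations of the slices at $t$. Their images have Euler characteristic $1+(-1)^{N-i-1}\mu_I$, by the definition of $\mu_I$, and their complements are the slices of $W_u$ and $J_u$. Therefore, provided that $f_t^{-1}(0)=S$,
\begin{equation}\label{sequences}
\begin{aligned}
\mu_I^*(f_t)&=\big(b_0(W,t),\dots,b_{n-1}(W,t)\big),\\
\tilde\mu_I^*\big(D^2(f_t),\pi\big)&=\big(b_1(J,t),\dots,b_{n-2}(J,t)\big).
\end{aligned}
\end{equation}
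In the source, the numbers are summed over the points of $S$. With the same convention, we define
\[
\tilde\nu^*(f_t)=\big(b_1(I,t),\dots,b_{n-2}(I,t)\big).
\]

\begin{remark}\label{shape}
Let $B'$ be a compact neighbourhood of $0$ in $H_i$. Suppose that, on $B'\setminus\{0\}$, $f_t$ is stable and its strata are transverse to $H_i$ and to the faces of $\partial B'$. If $\chi(A_t\cap B')=\chi(A_t\cap\{0\})$, then $B'$ may replace $H_i\cap B$ in the definition of $b_i$. Indeed, by Thom's first isotopy lemma, the part of $A_u\cap B'$ outside a small ball is homeomorphic to the same part of $A_t\cap B'$, which has $\chi=0$. For the same reason, $B'$ may vary smoothly with $u$.
\end{remark}

\begin{proposition}\label{LG}
We have $b_N(A,t)=1$ and, for $0\leq i<N$,
\[
b_i(A,t)+b_{i+1}(A,t)=\sum_Q m_i(Q,t).
\]
The sum runs over all the strata if $A$ is $W$ or $I$, and over the unramified strata if $A=J$. Consequently, $b_0,\dots,b_{N-1}$ are constant if, and only if, all the $m_i(Q,t)$ in these sums are constant.
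\end{proposition}

\begin{proof}
By (G2), the point $H_N$ lies in the open stratum of $f_u$, so $b_N=1$.

Let $\Delta$ be a disc so small that $\partial B$ is transverse to the strata of $f_t$ in every fibre of $\ell_{i+1}|_{H_i}$ over $\Delta$. Put $B'=B\cap H_i\cap\ell_{i+1}^{-1}(\Delta)$. Remark \ref{shape} applies, because $A_t\cap B'$ fibres over $\Delta\setminus\{0\}$ and its central fibre is conical.

For generic $u$ near $t$, the function $\ell_{i+1}\colon B'\to\Delta$ has only stratified Morse points, none of them over $0$. At such a point, on a stratum $Q_u\cap H_i$ of dimension $d$, the Euler characteristic of $A_u$ in the singular fibre exceeds that in a nearby fibre by $(-1)^d\eta(Q,A)$. This is the local formula of stratified Morse theory (see \cite{GM} or \cite[Section 2]{ST}). Integration over $\Delta$ gives
\[
\chi(A_u\cap B')-\chi(A_u\cap H_{i+1}\cap B)=\sum_Q(-1)^{N-i-\operatorname{codim}Q}\,\eta(Q,A)\,m_i(Q,t).
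\]
The formula now follows from Lemma \ref{index}, and the last assertion from \eqref{usc}.
\end{proof}

\section{The Whitney conditions along the axis}\label{sec:whitney}

In this section the family is excellent. Fix a stratum $Q$. We call it regular if its part over $T$, off the axis, is regular. Let $\PP$ and $\check\PP$ be the projective spaces of $\CC^N$ and of its dual, and let $\cB\subset\CC^N\times T\times\PP\times\check\PP$ be the closure of
\[
\big\{(y,t,[y],[\xi]): y\in Q_t\setminus\{0\},\ \xi\text{ conormal to }Q_t\text{ at }y\big\}.
\]
It is analytic of pure dimension $N$, and $E=\cB\cap\{y=0\}$ has pure dimension $N-1$; either may be empty. A component of $E$ is \emph{vertical} if it lies in $\{t=0\}$. After shrinking $T$, the other components map onto $T$, and we call them \emph{horizontal}. Finally, put
\[
\Lambda_i=\PP(H_i)\times\PP(H_{i+1}^\perp)\subset\PP\times\check\PP,\qquad 0\leq i<N,
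\]
and write $\cB\cap\Lambda_i$ for its preimage in $\cB$.

\begin{proposition}\label{criterion}
The following are equivalent:
\begin{enumerate}[(i)]
\item $Q$ is regular;
\item $E$ has no vertical component;
\item near $(y,t)=(0,0)$, no $\cB\cap\Lambda_i$ has a point with $y\neq0$;
\item $m_i(Q,t)$ is constant for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\iff$(ii). We work locally on the normalisation of $\cB$, with nowhere zero holomorphic lifts $\tilde y$ and $\xi$ of the two projective coordinates. Off $E$, there is a unique holomorphic function $\tau$ such that
\begin{equation}\label{contact}
\xi\cdot dy+\tau\,dt=0.
\end{equation}
Namely, $\tau=-\xi\cdot v$, where $(v,1)$ is a local vector field tangent to the strata, given by (M2). The vectors $(\xi,\tau)$ give all the conormal directions of the stratum in $\CC^N\times T$. So Whitney's conditions say that $\tau$ and $\xi\cdot\tilde y$ tend to $0$ as we approach $E$. At a general point of a component of $E$ there are coordinates $(s,v_1,\dots,v_{N-1})$ in which the component is $\{s=0\}$ and, after rescaling $\tilde y$, we have $y=s^k\tilde y$ with $k\geq1$.

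If the component is horizontal, we can take $v_1=t$. The coefficients of $dt$ and $ds$ in \eqref{contact} give
\[
\tau=-s^k\,\xi\cdot\partial_t\tilde y,\qquad k\,\xi\cdot\tilde y=-s\,\xi\cdot\partial_s\tilde y.
\]
If (ii) holds, $\tau$ is thus holomorphic outside codimension two, and hence everywhere by normality. Both $\tau$ and $\xi\cdot\tilde y$ vanish on a dense subset of $E$, so they vanish on $E$. This is (i).

If the component is vertical, we can take $t=s^a$. The coefficient of $dv_j$ in \eqref{contact} gives $\xi\cdot\partial_{v_j}\tilde y=0$. If (i) holds, the component lies in the incidence variety $\{\xi\cdot\tilde y=0\}\subset\PP\times\check\PP$, and is integral for its contact form $\xi\cdot d\tilde y$. This contact manifold has dimension $2N-3$, so its integral subvarieties have dimension at most $N-2$, a contradiction.

(ii)$\iff$(iii). The group $GL_N$ has two orbits in $\PP\times\check\PP$: the incidence variety and its complement. Since $\Lambda_i$ is not contained in the first one, it has codimension at least $N-1$ in both. By Kleiman's theorem, for a generic flag $\Lambda_i$ meets each vertical component in a finite set. It also misses the fibres over $t=0$ of the horizontal components, which have dimension $N-2$. So $E\cap\Lambda_i$ is finite for small $T$. If (ii) holds, $\Lambda_i$ misses the fibre of $\cB$ over $(0,0)$, and (iii) follows by properness.

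Conversely, a vertical component has a non-zero class in the middle homology of $\PP\times\check\PP$, of which the $\Lambda_i$ form a basis. So it meets some $\Lambda_i$. At such a point $\cB\cap\Lambda_i$ has dimension at least $1$, so it is not contained in $E$, and (iii) fails.

(iii)$\iff$(iv). Near a point $(y,t)$ with $y\neq0$, define $\cC$ as we defined $\cB$, with $U$ in place of $T$. By (M2), $\cC$ has pure dimension $\dim U+N-1$ and its part over $T$ is $\cB$. By (G2), the points of $K_i\cap Q$ over a generic $u$ are the projections of those of $\cC\cap\Lambda_i$. Hence (iii) gives equality in \eqref{usc}.

Suppose that (iii) fails for $i$. The points of $\cB\cap\Lambda_i$ with $y\neq0$ project to $K_i$, by condition (a), so none of them lies over $t=0$. Thus $\cB\cap\Lambda_i$ is finite over $T$, and has a point with $y\neq0$ over each small $t\neq0$. At this point $\cC\cap\Lambda_i$ has dimension at least $\dim U$ and a finite fibre, so it maps onto a neighbourhood of $t$ in $U$. Hence \eqref{usc} is strict.
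\end{proof}

\section{Whitney equisingularity}\label{sec:main}

We need three classical facts on curves. The Milnor number of an isolated complete intersection singularity is upper semi-continuous (see \cite{Lo}). A reduced plane curve germ with $r$ branches has $\mu=2\delta-r+1$, and its parametrisation has $\mu_I=\delta-r+1$ (see \cite{MN}). A family of reduced plane curve germs with constant $\mu$ has constant topological type \cite{LR}, and hence constant multiplicity.

\begin{theorem}\label{main}
Let $f_t\colon(\CC^n,S)\to(\CC^{n+1},0)$, $n\geq2$, be a one-parameter family of $\eqA$-finite germs of corank one.
\begin{enumerate}[(i)]
\item $\mu_I^*(f_t)$ is constant if, and only if, the family is Whitney equisingular in the target.
\item $\mu_I^*(f_t)$ and $\tilde\mu_I^*\big(D^2(f_t),\pi\big)$ are constant if, and only if, the family is Whitney equisingular in the target and the unramified strata of the source are regular.
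\item $\mu_I^*(f_t)$ and $\tilde\nu^*(f_t)$ are constant if, and only if, the family is Whitney equisingular.
\end{enumerate}
\end{theorem}

\begin{proof}
The three ``if'' statements follow at once from Propositions \ref{criterion} and \ref{LG} and from \eqref{sequences}. For the converses, assume that $\mu_I^*(f_t)$ is constant.

\emph{The multiplicity of the image.} Let $C_t$ be the germ at $0$ of the section of the image of the representative $f_t$ by the plane $H_{n-1}$. This is a family of reduced plane curves, parametrised by $f_t^{-1}(H_{n-1})$, which is smooth because the corank is one. Let $C_t'\subset C_t$ be the union of the branches that come from $S$. The last entry of $\mu_I^*(f_t)$ determines $\mu(C_t')$, so
\[
\mu(C_0)=\mu(C'_t)\leq\mu(C_t)\leq\mu(C_0).
\]
An extra branch would make the first inequality strict. Hence $f_t^{-1}(0)=S$, and \eqref{sequences} holds. Moreover, the multiplicity of $C_t$, which is $b_n(W,t)+1$, is constant. It is the sum of the multiplicities of $f_t$ at the points of $S$, so each of these is constant by semi-continuity. By Proposition \ref{LG}, all the $m_i(Q,t)$ of the target are constant.

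\emph{Excellence.} Suppose that $f_t$ is unstable or $0$-stable at $y\neq0$, and let $c$ be the codimension of the stratum $Q$ through $(y,t)$. We claim that $K_0$ has dimension at least $\dim U$ at $(y,t)$.

Splitting an entry $r_j\geq2$ into $(r_j-1,1)$, or deleting an entry $1$, gives an adjacent type of codimension one less. So, if $c\geq N$, the point lies in the closure of a stratum of codimension $N$, and this stratum is contained in $K_0$. If $c<N$, the point is unstable, so it is critical for $(u,\ell_1)\colon Q\to U\times\CC$ by (M2). The critical set is defined by maximal minors, so it has codimension at most $\dim Q-\dim U$ in $Q$. This proves the claim.

As $K_0$ is finite over $U$, it has points near $y$ over every $u$ near $t$. Then \eqref{usc} is strict for some stratum, a contradiction. So the family is excellent, and Proposition \ref{criterion} gives (i).

\emph{The source.} Let $A=J$ for (ii) and $A=I$ for (iii), and sum all the invariants over $S$. We are given that $b_1,\dots,b_{n-2}$ are constant. By \eqref{usc} and Propositions \ref{LG} and \ref{criterion}, it remains to prove the same for $b_0$ and $b_{n-1}$.

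By (i) and Whitney's condition (b), there is a ball $B$ in the target whose concentric spheres are all transverse to the strata of $f_t$, for all small $t$. So $|f_t|^2$ is a stratified submersion on $f_t^{-1}(B)\setminus S$. By Remark \ref{shape}, $b_0(A,t)=(-1)^n\chi\big(A_u\cap f_u^{-1}(B)\big)$ for generic $u$ near $t$. For small $t$, such a $u$ also computes $b_0(A,0)$. Hence $b_0$ is constant, and so is $b_{n-2}$, even if $n=2$.

Consider the plane curve $\Gamma_t=D(f_t)\cap H_{n-2}$ and its preimage $\tilde\Gamma_t\subset D^2(f_t)$, which is a complete intersection curve with isolated singularities (see \cite{MM,MN}). The points of $\tilde\Gamma_t$ over $S$ are the pairs of distinct points of $S$ and the pairs $(x,x)$ with $x\in S$ ramified. Their number $e$ is constant, by the first step. For generic $u$ near $t$, the curve $\Gamma_u$ is obtained from the Milnor fibre of $\tilde\Gamma_t$ by gluing $\kappa$ pairs of points into nodes, and it passes through $\sigma$ cross-cap points. Here $\kappa$ and $\sigma$ are the numbers $m_{n-2}(Q,t)$ for the types $(1;1,1)$ and $(2)$, the only ones of codimension two. Taking Euler characteristics, we get
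\begin{align*}
b_{n-2}(J,t)&=|S|-e+\mu(\tilde\Gamma_t)+\kappa,\\
b_{n-2}(I,t)&=b_{n-2}(J,t)+\sigma,\\
\mu(\Gamma_t)&=b_{n-2}(J,t)+\kappa.
\end{align*}
The numbers $\mu(\tilde\Gamma_t)$, $\kappa$ and $\sigma$ are upper semi-continuous. So, for either choice of $A$, the first two are constant. Then $\mu(\Gamma_t)$ is constant, and by semi-continuity it is constant at each point of $S$. Hence the multiplicity of $\Gamma_t$, which is $b_{n-1}(A,t)+|S|$, is constant.
\end{proof}

\begin{remark}
By the normal form of $\pi$, the unramified stratum of type $(1;r')$ is open and dense in the stratum of $\pi$ of type $r'$. So (ii) says that \eqref{star} is true if the source is stratified by the stable types of $\pi$. This is the stratification that the argument of \cite{GN} works with.
\end{remark}

\begin{corollary}
The implication $\Rightarrow$ of \eqref{star} always holds. The implication $\Leftarrow$ holds if $n=2$, or if every branch of $f_0$ has multiplicity at most two.
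\end{corollary}

\begin{proof}
By Theorem \ref{main}(ii), only the ramified strata need attention. An excellent family with $n=2$ has none. A branch of multiplicity two has the form $(x,q_t(x,z),p_t(x,z))$ with $\partial_z^2q_t\neq0$. Its ramified strata and its axis lie in the smooth hypersurface $\{\partial_zq_t=0\}$, which $F$ embeds in the target. So these strata are regular, because their images are.
\end{proof}

\section{A counterexample}\label{sec:example}

We first make Proposition \ref{criterion} explicit for weighted homogeneous families.

\begin{lemma}\label{weights}
Suppose that the family is excellent, and that every $Q_t$ is invariant under the action of $\CC^*$ on $\CC^N$ with weights $0<w_1<\dots<w_N$. If $\overline{Q_0}\setminus\{0\}$ has an invariant Whitney stratification transverse to all the subspaces $\{y_1=\dots=y_i=0\}$, then $Q$ is regular.
\end{lemma}

\begin{proof}
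Use the coordinate flag first. A point of $\cB\cap\Lambda_i$ with $t=0$ and $y\neq0$ gives a non-zero covector $\xi=\sum_{j\leq i+1}\xi_j\,dy_j$ that is conormal to the given stratum through $y\in H_i$. Evaluating it on the Euler vector field gives $\xi_{i+1}y_{i+1}=0$. This contradicts the transversality of $H_i$ if $\xi_{i+1}=0$, and that of $H_{i+1}$ if $y_{i+1}=0$. By compactness, $\cB\cap\Lambda_i$ has no point with $|y|=1$ and $t$ small, uniformly for all flags near the coordinate flag.

A generic flag is defined by forms $\ell_j=y_j+\sum_{k>j}c_{jk}y_k$. Write a small $y\neq0$ as $s\cdot y'$ with $|y'|=1$. The action of $s^{-1}$ replaces $c_{jk}$ by $c_{jk}s^{w_k-w_j}$, so it takes this flag close to the coordinate flag. Hence Proposition \ref{criterion}(iii) holds.
\end{proof}

\begin{theorem}\label{counter}
Give $x,y,z$ the weights $3,4,1$, and let $p(x,y,z)$ be a generic weighted homogeneous polynomial of degree $37$. Then, for small $t$, the corank one germs
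\[
f_t(x,y,z)=\big(x,\ y,\ z^5+xz^2+tyz,\ p(x,y,z)\big)
\]
are $\eqA$-finite, and $\mu_I^*(f_t)$ and $\tilde\mu_I^*\big(D^2(f_t),\pi\big)$ are constant. However, the family is not Whitney equisingular.
\end{theorem}

\begin{proof}
Let $\cP$ be the space of weighted homogeneous polynomials of degree $37$, and put $q=z^5+xz^2$. The target has coordinates $(x,y,v,w)$, of weights $3,4,5,37$. For $a=(x,y,v)\neq0$, put $\cR_a=\CC[z]/(q-v)$.

\emph{The target.} Suppose that $a$ lies on a coordinate axis. Then a generic $p$ generates the algebra $\cR_a$. Indeed, this is a Zariski open condition, and by homogeneity it concerns only the three unit vectors. There the algebras are defined by $z^2(z^3+1)$, $z^5$ and $z^5-1$, and $z(x^{12}+y^9+z^{36})$ generates each of them. So $f_0$ is an embedding over such $a$, and its image is transverse there to $\{x=0\}$ and to $\{x=y=0\}$.

Suppose now that two coordinates of $a$ are non-zero. Their weights are coprime and at most $5$, so every integer $\geq12$ is the degree of a monomial in $x,y,v$ that does not vanish at $a$. Substituting $q$ for $v$ and multiplying by $1,z,\dots,z^4$, we see that $\cP\to\cR_a$ is onto. Also, $\cR_a/(q_z)$ is spanned by $1$. For $x=0$ it is zero, since $v\neq0$. For $x\neq0$, the four roots of $q_z=z(5z^3+2x)$ are simple, and the critical values $\frac35xz^2$ are distinct.

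By Mather's criterion (see \cite{MN}), an unfolding of a multi-germ $\gamma$ is a stable map if its initial speeds and the constant vector fields span
\[
\theta(\gamma)\big/\big(t\gamma(\theta)+\gamma^*\mathfrak m\,\theta(\gamma)\big).
\]
Apply this to the plane curve $\gamma(z)=(q,p)$, with $x$ and $y$ fixed, at a point $(v,w)$. The space above is a quotient of $\cR_a^2/\cR_a\cdot(q_z,p_z)$, which is spanned by $(1,0)$ and $0\oplus\cR_a$. So the unfolding of $\gamma$ by $p\in\cP$ is stable. So are the larger unfoldings by $(x,y,p)$ and, when $x=0$, by $(y,p)$. By Sard's theorem and (M2), for almost all $p$ both $f_0$ and its slice $x=0$ are stable over all such $a$. By (M2) again, $\{x=0\}$ is transverse to the strata of $f_0$ there.

Thus $f_0$ is stable off the origin. So is $f_t$ for small $t$, by homogeneity and the compactness of the unit sphere; in particular, it is $\eqA$-finite. The strata are unions of orbits, so there are no $0$-stable points off the origin, and clearly $f_t^{-1}(0)=\{0\}$. Hence the family is excellent. The line $\{x=y=v=0\}$ meets the image only at $0$, so the whole coordinate flag is transverse to the strata of $f_0$ off the origin. By Lemma \ref{weights}, the family is Whitney equisingular in the target.

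\emph{The unramified strata.} Off the origin, the surface $D(f_0)$ is smooth, even at the cross-caps, except for normal crossings along the triple point curve. It is defined by the resultant $\lambda$, with respect to $z'$, of the divided differences of $q$ and $p$ at $z$ and $z'$. Thus
\[
\lambda(x,y,0)=p_z(x,y,0)\prod_{\zeta^3=-x}\frac{p(x,y,\zeta)-p(x,y,0)}{\zeta}.
\]
For $p=(x^{12}+y^9)z+x^{10}yz^3$ this is
\[
(x^{12}+y^9)\big((x^{12}+y^9)^3+x^{32}y^3\big).
\]
It is not divisible by $x$. For $x=1$ and $Y=y^3$, its factors $Y^3+1$ and $(Y^3+1)^3+Y$ are coprime and have simple non-zero roots; for the second one, note that the derivative is $1$ modulo $3$. So $\lambda(x,y,0)$ is reduced and not divisible by $x$ for this $p$, and therefore for generic $p$.

It follows that, off the origin, $\{z=0\}$ meets $D(f_0)$ only at smooth points and transversally, and $\{z=x=0\}$ does not meet it. Apply Lemma \ref{weights} in the coordinates $(z,x,y)$, with $D(f_0)\setminus\{0\}$ stratified by its smooth and singular loci. It shows that the strata of types $(1;1)$ and $(1;1,1)$ are regular. These are the only unramified strata of positive codimension off the axis, so both sequences are constant by Theorem \ref{main}(ii).

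\emph{The cross-caps.} Off the axis, the stratum of type $(2)$ is the surface
\[
5z^4+2xz+ty=0,\qquad p_z(x,y,z)=0.
\]
The polynomial $p_z(x,y,0)$ divides $\lambda(x,y,0)$ and is a cubic form in $x^4$ and $y^3$. Hence it has a simple zero $(1,y_0)$ with $y_0\neq0$. By the implicit function theorem, the two equations have a solution $(1,y(t),z(t))$ with $y(0)=y_0$ and $z(t)=ct+O(t^2)$, where $c=-y_0/2\neq0$. By homogeneity, the stratum contains the points
\[
\psi(s,t)=\big(s^3,\ s^4y(t),\ sz(t),\ t\big),\qquad s\neq0.
\]
Let $s\to0$ along the curve $t=s^2$. Then $\partial_t\psi\to(0,0,0,1)$ and $s^{-2}\partial_s\psi\to(3,0,c,0)$, so these two vectors span the limit of the tangent planes. The secant lines from $(0,0,0,t)$ to $\psi(s,t)$ tend to the line spanned by $(1,0,c,0)$, which is not in that plane. So Whitney's condition (b) fails.
\end{proof}

\begin{remark}
In this family, the curve of cross-caps in the source has multiplicity $18$ for $t=0$ and $12$ for $t\neq0$. This multiplicity is the number $\sigma=b_1(I,t)-b_1(J,t)$ in the proof of Theorem \ref{main}, so $\tilde\nu^*(f_t)$ detects the jump.
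\end{remark}

\end{document}
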